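\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\ep}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\li}{\operatorname{li}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Oscillation results for powerfree values of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

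\begin{abstract}
Evelyn and Linfoot showed in 1931 that the error term in the counting function of the $k$-free integers is $\Omega(x^{1/2k})$. We prove an oscillation result of power size for the $k$-free values of every nonconstant integer polynomial with no repeated root and no fixed $k$th power divisor. The result is unconditional and holds in every degree, including those in which the expected asymptotic formula is still open. We obtain every exponent below $1/(2k+4)$ when $k\ge3$ or when the polynomial has only rational roots, and every exponent below $1/9$ in the remaining case. Assuming the generalized Riemann hypothesis, we also obtain oscillations of size $x^{3/26-\ep}$ for $k$-free values at primes, for Artin's primitive root problem, and for cyclic reductions of elliptic curves.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about an asymptotic formula in number theory is how large its error term is forced to be. For example, fix $k\ge2$, and call an integer \emph{$k$-free} if no $k$th power of a prime divides it. There are $x/\zeta(k)+O(x^{1/k})$ positive $k$-free integers up to~$x$. In 1931, Evelyn and Linfoot~\cite{EL31} proved that the error term here is $\Omega(x^{1/2k})$, and this exponent is believed to be the true one. The oscillations come from the complex poles of the generating Dirichlet series $\zeta(s)/\zeta(ks)$.

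In the same year, Estermann~\cite{Es31} counted the integers $n\le x$ for which $n^2+1$ is squarefree. Since then a large literature has developed on upper bounds for the error term in counting the $k$-free values of a polynomial~$f$. Much less is known about lower bounds. When~$f$ is not linear, the condition that $f(n)$ be $k$-free is not multiplicative in~$n$, and no Euler product is available to locate the singularities of the Dirichlet series. The Chinese remainder theorem produces long runs of values that are not $k$-free, but this shows only that the error term is $\Omega(\log x/\log\log x)$. We know of no lower bound of power size in the literature for any nonlinear polynomial without repeated roots.

In this paper we show that the error term always has oscillations of power size (Theorem~\ref{thm:main} below). The exponent does not deteriorate with the degree of~$f$, and it is asymptotic to the exponent of Evelyn and Linfoot as $k\to\infty$. We deduce this from a result on short intervals whose exponent is best possible (Theorem~\ref{thm:short}). We also treat three analogous problems about primes (Theorem~\ref{thm:primes}), assuming the generalized Riemann hypothesis (GRH).

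\subsection{Known results for some classical sieve problems}

We begin by recalling what is known about the counting functions to which our results apply.

\begin{ex}[Products of linear factors]\label{ex:split}
When $f(t)=t(t+1)$, we are counting pairs of consecutive $k$-free numbers.
\begin{itemize}
\item Carlitz~\cite{Ca32} obtained an asymptotic formula with error term $O(x^{2/(k+1)+\ep})$, and Mirsky~\cite{Mi47} treated longer patterns.
\item For $k=2$, Heath-Brown~\cite{HB84} reduced the exponent to $7/11$, and Reuss~\cite{Re12} has reduced it further.
\end{itemize}
\end{ex}

\begin{ex}[Irreducible polynomials]\label{ex:irred}
Let $f$ be irreducible.
\begin{itemize}
\item For squarefree values of $t^2+1$, Estermann's error term $O(x^{2/3}\log x)$ was improved to $O(x^{7/12+\ep})$ by Heath-Brown~\cite{HB12}.
\item The expected asymptotic formula was proved by Ricci~\cite{Ri33} when $k\ge\deg f$, by Hooley~\cite{Ho67a} when $k=\deg f-1$, and by Browning~\cite{Br11} when $k\ge(3\deg f+1)/4$. The remaining cases with $k=\deg f-2$ have recently been announced~\cite{OAIa}.
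\item For squarefree values of polynomials of large degree the asymptotic formula is open, although Granville~\cite{Gr98} showed that it follows from the $abc$ conjecture.
\end{itemize}
\end{ex}

\begin{ex}[Short intervals]\label{ex:short}
For the squarefree numbers themselves, the fluctuations in intervals $(x,x+H]$ with $x\le X$ are well understood.
\begin{itemize}
\item Hall~\cite{Ha82} showed that the variance is asymptotic to a constant times $H^{1/2}$ when $H\to\infty$ with $H\le X^{2/9-\ep}$.
\item Gorodetsky, Matom\"aki, Radziwi\l\l, and Rodgers~\cite{GMRR21} extended the range to $H\le X^{6/11-\ep}$. Gorodetsky, Mangerel, and Rodgers~\cite{GMR23} proved a Gaussian limit law when $H\to\infty$ with $H=X^{o(1)}$.
\end{itemize}
\end{ex}

\begin{ex}[Sifted sets of primes]\label{ex:primes}
For each of the following sets~$\cS$ of primes, the expected counting function is $A\li(x)$ with an explicit constant~$A$.
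\begin{enumerate}[(a)]
\item Let $\cS$ consist of the primes~$p$ for which $f(p)$ is $k$-free, where $f\in\Z[t]$ is nonconstant and has no repeated root. Here $A=\prod_\ell(1-\varrho^*(\ell)/\phi(\ell^k))$, the product being over primes, where $\varrho^*(d)$ is the number of roots of~$f$ modulo~$d^k$ that are coprime to~$d$. We assume that $A\ne0$.
\item Let $a\ne-1$ be an integer that is not a square, and let $\cS$ consist of the primes having $a$ as a primitive root. Here $A=\sum_d\mu(d)/[\Q(e^{2\pi i/d},a^{1/d}):\Q]>0$. Hooley~\cite{Ho67b} proved the asymptotic formula under GRH.
\item Let $C$ be an elliptic curve over~$\Q$ with an irrational point of order~$2$, and let $\cS$ consist of the primes of good reduction for which $C(\mathbb F_p)$ is cyclic. Here $A=\sum_d\mu(d)/[\Q(C[d]):\Q]>0$. Serre proved the asymptotic formula under GRH, and Cojocaru and Murty~\cite{CM04} obtained the conditional error term $O(x^{5/6+\ep})$.
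\end{enumerate}
\end{ex}

In all of these problems, one evaluates the effect of the small sieving primes and then tries to bound the effect of the large ones. The second step is the hard one, and for polynomials of large degree it is out of reach. However, a large prime can only \emph{remove} elements. If the small primes already leave too few elements in some interval, then the large primes cannot repair the shortfall. This observation is what allows us to prove oscillation results without knowing an asymptotic formula.

\subsection{Main results}

If some $p^k$ divides every value of~$f$, then there is nothing to count. We exclude this case in the following definition.

\begin{defn}\label{defn:F}
For $k\ge2$, let $\cF_k$ be the set of nonconstant polynomials $f\in\Z[t]$ with no repeated root such that no $k$th power of a prime divides every value of~$f$. We call~$f$ \emph{split} if all of its roots are rational. For $f\in\cF_k$ and squarefree~$d$, let $\varrho(d)$ be the number of roots of~$f$ modulo~$d^k$, and set
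\[
c_f=\prod_p\biggl(1-\frac{\varrho(p)}{p^k}\biggr)
\quad\text{and}\quad
E_f(x)=\#\{1\le n\le x\colon f(n)\text{ is $k$-free}\}-c_fx .
\]
\end{defn}

Our main theorem shows that this error term is large on average over every dyadic interval.

\begin{thm}\label{thm:main}
Let $k\ge2$ and $f\in\cF_k$, and set
\[
\theta=\begin{cases}1/(2k+4),&\text{if $k\ge3$ or $f$ is split},\\ 1/9,&\text{otherwise}.\end{cases}
\]
Then for every $\ep>0$ and all sufficiently large~$X$,
\[
\frac1X\int_X^{2X}|E_f(x)|\,dx\gg X^{\theta-\ep}.
\]
In particular, $E_f(x)=\Omega(x^{\theta-\ep})$.
\end{thm}

\begin{rem}
The error term for pairs of consecutive squarefree numbers is therefore $\Omega(x^{1/8-\ep})$. The error term for squarefree values of $t^2+1$, or of any other polynomial in~$\cF_2$, is $\Omega(x^{1/9-\ep})$.
\end{rem}

\begin{rem}
We do not reach the exponent $1/2k$ that is known for $f(t)=t$, and we do not expect~$\theta$ to be optimal. Nor do we determine the sign of the large values. An $\Omega_+$ result would imply that~$f$ takes infinitely many $k$-free values, which is open in general.
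\end{rem}

In short intervals we can control the sign and obtain the correct exponent. Fix a smooth function $w\ge0$ that is supported in $[0,1]$ and has integral~$1$, and define
\[
\Delta_f(x;H)=\sum_{f(n)\text{ $k$-free}}w\biggl(\frac{n-x}H\biggr)-c_fH .
\]
We write $y^+=\max\{y,0\}$ and $y^-=\max\{-y,0\}$.

\begin{thm}\label{thm:short}
Let $k\ge2$ and $f\in\cF_k$. Set $\kappa=4/9$ if $k=2$ and $\kappa=k/(k+2)$ if $k\ge3$. Fix $\eta>0$ and $\ep>0$, let $X$ be sufficiently large, and let $H\ge X^\eta$.
\begin{enumerate}[(a)]
\item If $H\le X^{\kappa-\eta}$, then $\displaystyle\frac1X\int_X^{3X/2}\Delta_f(x;H)^-\,dx\gg H^{1/2k}X^{-\ep}$.
\item If $f$ is split and $H\le X^{k/(k+2)-\eta}$, then $\displaystyle\frac1X\int_X^{3X/2}\Delta_f(x;H)^+\,dx\gg H^{1/2k}X^{-\ep}$.
\item If $f$ is split and $H\le X^{\kappa-\eta}$, then $\displaystyle\frac1X\int_X^{3X/2}|\Delta_f(x;H)|\,dx\ll H^{1/2k}X^{\ep}$.
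\end{enumerate}
\end{thm}

Part~(c) shows that the exponent $1/2k$ in parts~(a) and~(b) cannot be increased. For $k=2$ it agrees with the variance in Example~\ref{ex:short}.

Our last result concerns primes. By GRH we mean the Riemann hypothesis for the Hecke $L$-functions of finite order characters of number fields.

\begin{thm}\label{thm:primes}
Assume GRH, and let $\cS$ and~$A$ be as in any part of Example~\ref{ex:primes}. Then for every $\ep>0$ and all sufficiently large~$X$,
\[
\sup_{X\le x\le2X}\bigl|\#\{p\le x\colon p\in\cS\}-A\li(x)\bigr|\gg X^{3/26-\ep}.
\]
\end{thm}

\begin{rem}\label{rem:quasi}
For Example~\ref{ex:primes}(a) we need only Dirichlet $L$-functions. If these have no zeros with real part greater than~$\Theta$, where $\frac12\le\Theta<1$, then our proof gives the exponent $3(1-\Theta)/13$. The values $\Theta=7/8$ and $\Theta=1/2$ are asserted in the recent preprints~\cite{OAIb} and~\cite{Li26}, respectively. We do not rely on either preprint.
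\end{rem}

Several ingredients of our proofs are familiar. Expansions into waves with frequencies $a/d^k$, and counts of nearly equal frequencies, are central to the work in Example~\ref{ex:short}, especially~\cite{GMRR21}. Fourier-analytic lower bounds for irregularities of integer sequences go back to Roth~\cite{Ro64}. Bounding a variance from below by correlating with an explicit test function is the method of Friedlander and Goldston~\cite{FG96} and of Harper and Soundararajan~\cite{HS17}. We combine these ideas with a one-sided sieve, for which we need a lower bound in~$L^1$ in place of the usual one in~$L^2$.

\subsection*{Notation}
The letters $p$, $q$, $r$, and~$\ell$ denote primes, and $\one$ denotes an indicator function. We write $e(x)=e^{2\pi ix}$ and $\widehat w(\xi)=\int w(u)e(-u\xi)\,du$. The statement $F(x)=\Omega(G(x))$ is the negation of $F(x)=o(G(x))$. Implied constants, and the meaning of ``sufficiently large'', may depend on $f$, $k$, $\eta$, $\ep$, the smooth weights, and the sets of primes in Section~\ref{sec:primes}. They never depend on $X$ or~$H$.

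\subsection*{Outline of the paper}
Section~\ref{sec:prelim} contains the sieve inequalities and the counting lemmas that we need. In Section~\ref{sec:osc} we show that the error term of a truncated sieve is large with both signs, and we deduce Theorems~\ref{thm:short} and~\ref{thm:main}. Section~\ref{sec:primes} contains the proof of Theorem~\ref{thm:primes}.

\section{Truncated sieves and their frequencies}\label{sec:prelim}

\subsection{Truncating the inclusion--exclusion}

The following lemma is a simple form of Brun's combinatorial sieve. Its upper bound involves no divisor larger than~$z^2$.

\begin{lem}\label{lem:sieve}
Let $z\ge1$, let $m$ be a squarefree positive integer, and set $T(m)=\sum_{d\mid m,\,d\le z}\mu(d)$. Then
\[
-\#\{p\mid m\colon p>z\}-\#\{d\mid m\colon z<d\le z^{3/2}\}\le\one_{m=1}-T(m)\le\#\{d\mid m\colon z<d\le z^2\}.
\]
\end{lem}

\begin{proof}
The case $m=1$ is trivial, so let $m>1$ have least prime factor~$q$. Pairing each divisor~$v$ of~$m/q$ with~$vq$ gives
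\[
T(m)=\sum_{\substack{v\mid m/q\\ z/q<v\le z}}\mu(v).
\]
If $\mu(v)=-1$ in this sum, then $q<v$, and so $z<vq\le z^2$. This proves the upper bound. If $\mu(v)=1$ and $v>1$, then $q^2<v$, and so $z<vq\le z^{3/2}$. The term $v=1$ occurs only when $q>z$. These two facts prove the lower bound.
\end{proof}

\subsection{Finding frequencies where the local factors are large}

Let $f\in\cF_k$. If $p$ divides neither the discriminant nor the leading coefficient of~$f$, then by Hensel's lemma $\varrho(p)$ equals the number of roots of~$f$ modulo~$p$. We may therefore fix a positive integer~$g$ with $\varrho(p)\le g$ for all~$p$. It follows that $c_f>0$ and that $\varrho(d)\ll d^\ep$ for squarefree~$d$. For such~$d$, define
\[
S_d(a)=\sum_{\substack{\nu\bmod d^k\\ d^k\mid f(\nu)}}e\biggl(\frac{a\nu}{d^k}\biggr).
\]
For a given~$a$, these sums may be small or even vanish. Averaging over a bounded range of~$a$ lets us avoid this difficulty without knowing anything about the positions of the roots.

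\begin{lem}\label{lem:local}
For every sufficiently large integer~$P$, there are an integer $1\le b\le2g$ and a set~$\cQ$ of primes in $(P,2P]$ such that $\#\cQ\gg P/\log P$ and $|S_p(b)|\ge\frac12$ for all $p\in\cQ$.
\end{lem}

\begin{proof}
The prime ideal theorem for the splitting field of~$f$ shows that $\gg P/\log P$ primes in $(P,2P]$ have $\varrho(p)\ge1$. Let $p$ be one of them. The Fej\'er kernel $\sum_{|b|<2g}(1-|b|/2g)e(bx)$ is nonnegative and equals~$2g$ at $x=0$. Keeping only the diagonal pairs of roots, we obtain
\[
\sum_{|b|<2g}\biggl(1-\frac{|b|}{2g}\biggr)|S_p(b)|^2\ge2g\varrho(p).
\]
The term $b=0$ equals $\varrho(p)^2\le g\varrho(p)$, and the remaining weights add up to $2g-1$. Hence $|S_p(b)|^2\ge\frac12$ for some $0<|b|<2g$, and by complex conjugation we may take $b>0$. By the pigeonhole principle, a single value of~$b$ works for a positive proportion of these primes.
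\end{proof}

\subsection{Counting nearly equal frequencies}

Our mean value estimates require an upper bound for the number of close pairs of fractions whose denominators are $k$th powers.

\begin{lem}\label{lem:count}
Let $A_1,A_2\ge1$ and $D_1,D_2\ge\frac12$, and suppose that $0<\beta\le\frac13(2D_i)^{-k}$ for $i=1,2$. Consider the integer solutions of
\[
\biggl|\frac{a_1}{d_1^k}-\frac{a_2}{d_2^k}\biggr|\le\beta,\qquad1\le a_i\le A_i,\quad D_i<d_i\le2D_i .
\]
\begin{enumerate}[(a)]
\item For fixed $a_2$ and~$t$, the number of solutions with $\gcd(d_1,d_2)=t$ is
\[
\ll A_1+\beta D_1^{k+1}D_2\,t^{-2}\log2A_1 .
\]
\item The total number of solutions is
\[
\ll(A_1A_2)^{3/4}(D_1D_2)^{1/2}+\beta A_2D_1^{k+1}D_2\log2A_1 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Fix $a_1$, $a_2$, and~$t$. Multiplying the inequality by $d_1^k/a_1$ gives
\[
\biggl|\frac{a_2}{a_1}\biggl(\frac{d_1}{d_2}\biggr)^k-1\biggr|\le\frac{\beta(2D_1)^k}{a_1}\le\frac13 .
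\]
If there is a solution, then $(a_1/a_2)^{1/k}\asymp D_1/D_2$, and all the possible ratios $d_1/d_2$ lie in an interval of length $\ll\beta D_1^{k+1}/(a_1D_2)$. In lowest terms these ratios have denominators at most $2D_2/t$, so distinct ones differ by at least $t^2/(4D_2^2)$. The ratio and~$t$ together determine $d_1$ and~$d_2$. There are therefore $\ll1+\beta D_1^{k+1}D_2/(a_1t^2)$ pairs $(d_1,d_2)$, and summing over~$a_1$ proves part~(a).

Now let $N_t$ be the number of all solutions with $\gcd(d_1,d_2)=t$. There are at most $4D_1D_2/t^2$ choices for $(d_1,d_2)$. Since $2\beta<d_i^{-k}$, each of $a_1$ and~$a_2$ then determines the other, so there are at most $\min\{A_1,A_2\}\le(A_1A_2)^{1/2}$ choices for $(a_1,a_2)$. Combining this with part~(a), we find that
\[
N_t\ll\min\biggl\{A_1A_2,\frac{D_1D_2(A_1A_2)^{1/2}}{t^2}\biggr\}+\frac{\beta A_2D_1^{k+1}D_2\log2A_1}{t^2}.
\]
Part~(b) follows, because $\sum_{t\ge1}\min\{U,V/t^2\}\ll(UV)^{1/2}$ for all $U,V>0$.
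\end{proof}

We also use the following theorem of Robert and Sargos~\cite[Theorem~2]{RS06}.

\begin{lem}\label{lem:RS}
Fix a real number $\lambda\ne0,1$. For any integer $P\ge2$ and any $\gamma>0$, the number of integer quadruples with $P<m_1,m_2,m_3,m_4\le2P$ and
\[
|m_1^\lambda+m_2^\lambda-m_3^\lambda-m_4^\lambda|\le\gamma P^\lambda
\]
is $\ll_{\lambda,\ep}P^{2+\ep}+\gamma P^{4+\ep}$.
\end{lem}

\section{Oscillation results for $E_f(x)$}\label{sec:osc}

\subsection{An illustrative example and the plan of the proof}

We first explain informally where the exponents come from. The following example is not used in the proofs.

\begin{ex}
Take $f(t)=t^2+1$ and $k=2$. Each prime $p\equiv1\pmod4$ removes two residue classes modulo~$p^2$, and so it contributes to $E_f(x)$ a bounded wave of period~$p^2$. The waves with $p\asymp H^{1/2}$ change appreciably over an interval of length~$H$, and we expect their sum to have size about~$H^{1/4}$.

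If we apply the upper bound in Lemma~\ref{lem:sieve} in a typical interval of length~$H$ near~$X$, then the divisors exceeding~$z$ cost about $H/z+Hz^2/X$. With $z=X^{1/3}$, this cost is smaller than $H^{1/4}$ as long as $H$ is smaller than~$X^{4/9}$, which leads to the exponent~$1/9$. The cost is controlled only on average over~$x$. We must therefore show that the sum of the waves is large in~$L^1$, since a few tall peaks would be of no use.
\end{ex}

The following notation is used throughout this section.

\begin{notn}\label{notn}
Fix $f\in\cF_k$ and $\eta>0$. Let $X$ be sufficiently large, and let $X^\eta\le H\le X^{k/(k+2)-\eta}$.
\begin{itemize}
\item Set
\[
Q=H^{1/k},\qquad\delta=\frac\eta{k+1},\qquad z=Q^{(2k-1)/(2k-2)}X^\delta .
\]
Then $X^\delta\le Q$ and $Q^{k+2}\le X^{1-\eta}$. Since $k(2k-1)/(2k-2)\le k+1$, we have
\begin{equation}\label{eq:z}
z\ge QX^\delta\quad\text{and}\quad z^k\le X^{1-\delta}.
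\end{equation}
Since $Hz^2=Q^{k+2+1/(k-1)}X^{2\delta}$ and $\eta\ge3\delta$, we also have
\begin{equation}\label{eq:costs}
Hz^{1-k}\le Q^{1/2}X^{-\delta}\quad\text{and}\quad\frac{Hz^2}X\le Q^{1/(k-1)}X^{-\delta}.
\end{equation}
\item Define the truncated error term
\[
Y(x)=\sum_{d\le z}\mu(d)\biggl(\sum_{\substack{n\in\Z\\ d^k\mid f(n)}}w\biggl(\frac{n-x}H\biggr)-\frac{H\varrho(d)}{d^k}\biggr).
\]
Poisson summation in each residue class modulo~$d^k$ gives
\begin{equation}\label{eq:poisson}
Y(x)=\sum_{d\le z}\sum_{a\ne0}\alpha(a,d)\,e\biggl(-\frac{ax}{d^k}\biggr),
\quad\text{where}\quad
\alpha(a,d)=\mu(d)\frac H{d^k}S_d(a)\,\widehat w\biggl(\frac{aH}{d^k}\biggr).
\end{equation}
Only squarefree~$d$ occur in these sums.
\item Fix a smooth function $W\ge0$ that is supported in $[\frac12,2]$ and has integral~$1$, and write
\[
\av F=\frac1X\int F(x)W\biggl(\frac xX\biggr)\,dx .
\]
\end{itemize}
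\end{notn}

The main step is to show that $Y$ is large on average with each sign.

\begin{prop}\label{prop:Y}
With Notation~\ref{notn}, both $\av{Y^+}$ and $\av{Y^-}$ are $\gg Q^{1/2}X^{-\ep}$ for every $\ep>0$.
\end{prop}

\subsection{Mean values of the truncated error term}

We make some reductions that apply to the next two lemmas. Let $L=X^{\ep_0}$, where $0<\ep_0\le\delta/3$ is fixed but arbitrary. Because $\widehat w$ decays rapidly, the terms of~\eqref{eq:poisson} with $|a|>Ld^k/H$ contribute $O(X^{-10})$ in total, uniformly in~$x$. We discard them.

We divide the remaining terms into $O(\log X)$ blocks $D<d\le2D$, with $D$ of the form $z/2^j$ and $\frac12\le D\le z/2$. For each block we set $A=L(2D)^k/H$. A nonempty block has $A\ge1$, and since $\varrho(d)\ll L$, its terms satisfy
\begin{equation}\label{eq:alpha}
1\le|a|\le A\quad\text{and}\quad\alpha(a,d)\ll L^2/A .
\end{equation}
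In particular, the sum of all the $|\alpha(a,d)|$ is $O(X^2)$.

Finally, set $\beta=L/X$. The average $\av{e(\xi x)}=\widehat W(-X\xi)$ equals~$1$ when $\xi=0$, is always at most~$1$ in absolute value, and is $O(X^{-10})$ when $|\xi|>\beta$. By~\eqref{eq:z} we have $\beta\le\frac13z^{-k}$. Thus Lemma~\ref{lem:count} applies to our blocks, and every frequency in~\eqref{eq:poisson} exceeds~$\beta$ in absolute value.

\begin{lem}\label{lem:L2}
With Notation~\ref{notn}, we have $\av Y\ll1$ and $\av{Y^2}\ll QX^\ep$ for every $\ep>0$.
\end{lem}

\begin{proof}
The first bound follows at once from the preceding remarks. For the second, we expand $Y^2=|Y|^2$. Pairs of frequencies at distance greater than~$\beta$ contribute $O(1)$ in total, and these include all pairs of opposite signs. By~\eqref{eq:alpha} and Lemma~\ref{lem:count}(b), the other pairs from two given blocks contribute
\[
\ll\frac{L^4}{A_1A_2}\biggl((A_1A_2)^{3/4}(D_1D_2)^{1/2}+\frac LXA_2D_1^{k+1}D_2\log X\biggr)
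\ll L^4\biggl(\frac{(D_1D_2)^{1/2}}{(A_1A_2)^{1/4}}+\frac{Hz^2}X\log X\biggr).
\]
As $A_i\ge1$ and $k\ge2$, we have $D_i^{1/2}A_i^{-1/4}\le D_i^{1/2}A_i^{-1/2k}\le Q^{1/2}$. Also $Hz^2/X\le Q$ by~\eqref{eq:costs}. Summing over the blocks gives $\av{Y^2}\ll QL^4(\log X)^3$, and $\ep_0$ may be taken as small as we wish.
\end{proof}

Next we construct a function that correlates with~$Y$ and has a small fourth moment.

\begin{lem}\label{lem:test}
With Notation~\ref{notn}, there is a function~$G$ such that
\[
|\av{YG}|\gg\frac Q{\log Q}\quad\text{and}\quad\av{|G|^4}\ll Q^2X^\ep\quad\text{for every }\ep>0.
\]
\end{lem}

\begin{proof}
Set $P=\lceil(30gH)^{1/k}\rceil$, so that $P\asymp Q$ and $z/P\gg X^\delta$. In particular $2P\le z$. Take $b$ and~$\cQ$ from Lemma~\ref{lem:local}.

We first find the total coefficient~$\gamma_p$ of $e(-bx/p^k)$ in~\eqref{eq:poisson}, for $p\in\cQ$. Since $p>b$, the equation $a/d^k=b/p^k$ with $d$ squarefree means that $d=pv$ with $p\nmid v$ and $a=bv^k$. None of these terms was discarded, because $bH/p^k\le1/15$. The Chinese remainder theorem gives $S_{pv}(bv^k)=\varrho(v)S_p(b)$, and so
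\[
\gamma_p=-\frac H{p^k}\,S_p(b)\,\widehat w\biggl(\frac{bH}{p^k}\biggr)\sum_{\substack{v\le z/p\\ p\nmid v}}\frac{\mu(v)\varrho(v)}{v^k}.
\]
Here $H/p^k\gg1$ and $|S_p(b)|\ge\frac12$. The inequality $|\widehat w(\xi)-1|\le2\pi|\xi|$ shows that the third factor is at least~$\frac12$ in absolute value. The sum equals $c_f(1-\varrho(p)/p^k)^{-1}+O((z/p)^{-1/2})$, which is at least~$c_f/2$. Hence $|\gamma_p|\gg1$ uniformly for $p\in\cQ$. We define
\[
G(x)=\sum_{p\in\cQ}\frac{\overline{\gamma_p}}{|\gamma_p|}\,e\biggl(\frac{bx}{p^k}\biggr).
\]

In $\av{YG}$, the terms with $a/d^k=b/p^k$ contribute $\sum_{p\in\cQ}|\gamma_p|\gg Q/\log Q$. Up to an error $O(1)$, the only other terms that matter are those with
\[
0<\biggl|\frac a{d^k}-\frac b{p^k}\biggr|\le\beta .
\]
These have $a>0$. They also have $p\nmid d$, since otherwise the difference would be a nonzero integer multiple of $d^{-k}>\beta$. We apply Lemma~\ref{lem:count}(a) with $a_2=b$, $D_2=P$, and $t=1$. By~\eqref{eq:alpha}, the contribution of one block is
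\[
\ll\frac{L^2}A\biggl(A+\frac LXD^{k+1}P\log X\biggr)\ll L^2\biggl(1+\frac{Hz^2}X\log X\biggr)\ll QX^{-\delta}L^2\log X,
\]
where the last step uses~\eqref{eq:costs} and $Q\ge X^\delta$. Since $L^2\le X^{2\delta/3}$, all the blocks together contribute $o(Q/\log Q)$. This proves the first assertion.

For the second, we expand $|G|^4$. Up to an error $O(1)$, its average is at most the number of quadruples from~$\cQ$ with $|p_1^{-k}+p_2^{-k}-p_3^{-k}-p_4^{-k}|\le\beta$. Lemma~\ref{lem:RS}, with $\lambda=-k$ and $\gamma=\beta P^k$, gives
\[
\av{|G|^4}\ll L\biggl(P^2+\frac{LP^{k+4}}X\biggr)\ll L^2Q^2,
\]
because $Q^{k+2}\le X$. As $G$ does not depend on~$\ep_0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Y}]
Writing $|YG|=|Y|^{1/2}\cdot|Y|^{1/2}\cdot|G|$ and applying H\"older's inequality with exponents $2$, $4$, and~$4$, we have
\[
|\av{YG}|\le\av{|Y|}^{1/2}\av{Y^2}^{1/4}\av{|G|^4}^{1/4}.
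\]
Lemmas~\ref{lem:L2} and~\ref{lem:test} therefore give
\[
\av{|Y|}\ge\frac{|\av{YG}|^2}{\av{Y^2}^{1/2}\av{|G|^4}^{1/2}}\gg\frac{Q^{1/2}}{X^\ep(\log Q)^2}
\]
for every $\ep>0$. The proposition follows because $2Y^\pm=|Y|\pm Y$, while $\av Y\ll1$ and $Q\ge X^\delta$.
\end{proof}

\subsection{Applications}

It remains to compare the truncated error term with the true one.

\begin{proof}[Proof of Theorem~\ref{thm:short}]
Since $\kappa\le k/(k+2)$, Notation~\ref{notn} applies in all three parts. Write $\Delta(x)=\Delta_f(x;H)$. For $n\ge X/2$ we have $f(n)\ne0$, and we let $m(n)$ be the product of the primes~$p$ with $p^k\mid f(n)$. Then $f(n)$ is $k$-free exactly when $m(n)=1$. With $T$ as in Lemma~\ref{lem:sieve}, for $x\ge X/2$ we have
\begin{equation}\label{eq:diff}
\Delta(x)-Y(x)=\sum_n\bigl(\one_{m(n)=1}-T(m(n))\bigr)w\biggl(\frac{n-x}H\biggr)-H\sum_{d>z}\frac{\mu(d)\varrho(d)}{d^k}.
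\end{equation}
The last term is $\ll Hz^{1-k}X^\ep$. The average $\av{w((n-x)/H)}$ is $\ll H/X$, and it vanishes unless $X/2\le n\le3X$. A squarefree~$d$ divides $m(n)$ for $\ll\varrho(d)(X/d^k+1)$ integers in this range.

The upper bound in Lemma~\ref{lem:sieve} now gives
\begin{equation}\label{eq:plus}
\av{(\Delta-Y)^+}\ll Hz^{1-k}X^\ep+\frac HX\sum_{z<d\le z^2}\mu^2(d)\varrho(d)\biggl(\frac X{d^k}+1\biggr)\ll X^\ep\biggl(Hz^{1-k}+\frac{Hz^2}X\biggr).
\end{equation}
Suppose that $H\le X^{\kappa-\eta}$. If $k\ge3$, then both terms in the last parenthesis are at most $Q^{1/2}X^{-\delta}$ by~\eqref{eq:costs}. If $k=2$, then $Hz^2=Q^5X^{2\delta}$ and $Q^{9/2}\le X^{1-\eta}$, so the same is true. Thus
\begin{equation}\label{eq:plus2}
\av{(\Delta-Y)^+}\ll Q^{1/2}X^{-\delta/2}.
\end{equation}
Since $\Delta^-\ge Y^--(\Delta-Y)^+$, Proposition~\ref{prop:Y} gives $\av{\Delta^-}\gg Q^{1/2}X^{-\ep}$. Choosing~$W$ with support in $[1,\frac32]$ proves part~(a).

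Now suppose that $f$ is split, so that it is a constant times a product of pairwise nonproportional linear polynomials with integer coefficients. A prime $p>z$ does not divide the constant, and it divides the value at~$n$ of at most one linear factor. If such a prime divides~$m(n)$ with $X/2\le n\le3X$, then $p^k$ divides that value, and so $p\ll X^{1/k}$. Using the lower bound of Lemma~\ref{lem:sieve} in~\eqref{eq:diff}, and arguing as for~\eqref{eq:plus}, we obtain
\[
\av{(\Delta-Y)^-}\ll X^\ep\biggl(Hz^{1-k}+\frac{Hz^{3/2}}X+\frac{HX^{1/k}}X\biggr).
\]
By~\eqref{eq:costs} and the inequality $z\ge Q$, the first two terms in the parenthesis are at most $Q^{1/2}X^{-\delta}$. Since $Q\le X^{1/(k+2)}$, the third is
\[
Q^{1/2}\cdot Q^{k-1/2}X^{1/k-1}\le Q^{1/2}X^{1/k-5/(2k+4)},
\]
and $1/k<5/(2k+4)$ for every $k\ge2$. Hence there is a constant $\delta'>0$ such that
\begin{equation}\label{eq:minus}
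\av{(\Delta-Y)^-}\ll Q^{1/2}X^{-\delta'}.
\end{equation}
Since $\Delta^+\ge Y^+-(\Delta-Y)^-$, part~(b) follows from Proposition~\ref{prop:Y} as before.

In part~(c), both~\eqref{eq:plus2} and~\eqref{eq:minus} hold. Lemma~\ref{lem:L2} then gives
\[
\av{|\Delta|}\le\av{Y^2}^{1/2}+\av{|\Delta-Y|}\ll Q^{1/2}X^\ep,
\]
and this time we choose~$W$ to be positive on $[1,\frac32]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Integration by parts gives
\[
\Delta_f(x;H)=-\int_0^1E_f(x+Hu)w'(u)\,du .
\]
For $H\le X/2$, it follows that
\[
\int_X^{3X/2}|\Delta_f(x;H)|\,dx\ll\int_X^{2X}|E_f(x)|\,dx .
\]
Take $H=X^{2k\theta-\eta}$ with $\eta>0$ small. We apply Theorem~\ref{thm:short}(b) if $f$ is split and Theorem~\ref{thm:short}(a) otherwise. In either case the left-hand side is $\gg X^{1+\theta-\eta/2k-\ep}$. Since $\eta$ and~$\ep$ are arbitrary, the theorem follows.
\end{proof}

\section{Oscillation results for sifted sets of primes}\label{sec:primes}

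For sets of primes there is a different supply of waves. The primes avoid the residue class $0$ modulo each prime~$r$, and this creates a wave of period~$r$. We show that these waves survive the sieve.

\subsection{A general oscillation result}

We isolate the properties that the three parts of Example~\ref{ex:primes} have in common.

\begin{notn}\label{notn:primes}
For each prime~$\ell$, let $\cP_\ell$ be a set of primes. For squarefree~$d$, let $\cP_d$ be the set of primes that lie in $\cP_\ell$ for every $\ell\mid d$. Let $\cS$ be the set of primes that lie in no~$\cP_\ell$. Suppose that there are constants $\frac12\le\Theta<1$ and~$r_0$, and numbers $\delta_d\ge0$, such that the following hold for every $\ep>0$.
\begin{enumerate}[(i)]
\item We have $\delta_d\ll d^{-2+\ep}$, and $A=\sum_d\mu(d)\delta_d$ is nonzero.
\item Each sufficiently large prime~$p$ lies in $\cP_d$ for only $O(p^\ep)$ squarefree integers~$d$.
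\item Uniformly for squarefree $d\le x$,
\[
\sum_{p\le x,\ p\in\cP_d}\log p=\delta_dx+O(x^{\Theta+\ep}).
\]
\item Uniformly for squarefree $d\le x$, primes $r_0\le r\le x$ with $r\nmid d$, and nonprincipal characters $\chi$ modulo~$r$,
\[
\sum_{p\le x,\ p\in\cP_d}\chi(p)\log p\ll x^{\Theta+\ep}.
\]
\end{enumerate}
Write $E(x)=\#\{p\le x\colon p\in\cS\}-A\li(x)$.
\end{notn}

\begin{prop}\label{prop:primes}
With Notation~\ref{notn:primes}, for every $\ep>0$ and all sufficiently large~$X$,
\[
\sup_{X\le x\le2X}|E(x)|\gg X^{3(1-\Theta)/13-\ep}.
\]
\end{prop}

\begin{proof}
Let $V$ denote the supremum. Fix $0<\eta<(1-\Theta)/13$, and set
\[
z=X^{4(1-\Theta)/13},\qquad R=z^{3/2}X^{-\eta},\qquad G(x)=\sum_{R<r\le2R}e(x/r),
\]
the sum being over primes. Then $z<R\le X^{1/4}$ and $z^3\le X^{1-\Theta}$. It suffices to prove that $V\gg R^{1/2}/(\log X)^2$, so we may assume that $V\le R$. In this proof, sums over~$p$ run over $X<p\le2X$, and $\ep$ is small in terms of~$\eta$. Define
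\[
t(p)=\sum_{d\le z,\ p\in\cP_d}\mu(d)
\quad\text{and}\quad
u(p)=\sum_{z<d\le z^2,\ p\in\cP_d}\mu^2(d).
\]

We first show that $t$ is close to $\one_\cS$ on average. Lemma~\ref{lem:sieve} gives $\one_\cS\le t+u$, and hence $|\one_\cS-t|\le t-\one_\cS+2u$. Conditions~(i) and~(iii), together with $z^2X^\Theta\le X/z$, give
\[
\sum_pu(p)\log p\ll\frac{X^{1+\ep}}z
\quad\text{and}\quad
\sum_pt(p)\log p=AX+O\biggl(\frac{X^{1+\ep}}z\biggr).
\]
By partial summation, $\sum_p\one_\cS(p)\log p=AX+O(V\log X)$. The main terms cancel, and so
\begin{equation}\label{eq:close}
\sum_p|\one_\cS(p)-t(p)|\log p\ll\frac{X^{1+\ep}}z .
\end{equation}

Next we correlate $t$ with~$G$. For a prime $R<r\le2R$ we have
\[
e(p/r)=\frac1{r-1}\sum_{\chi\bmod r}\tau(\overline\chi)\chi(p),
\]
where the Gauss sum $\tau(\overline\chi)$ equals $-1$ for the principal character and has absolute value $r^{1/2}$ otherwise. Since $r>z$, no $d\le z$ is divisible by~$r$. Conditions~(iii) and~(iv) therefore give
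\[
\sum_pt(p)e(p/r)\log p=-\frac{(A+o(1))X}{r-1}+O(zR^{1/2}X^{\Theta+\ep}),
\]
uniformly in~$r$. The last error term is $o(X/R)$, because $zR^{3/2}=X^{1-\Theta-3\eta/2}$. Summing over~$r$, we obtain
\begin{equation}\label{eq:corr}
\biggl|\sum_pt(p)G(p)\log p\biggr|\gg\frac X{\log X}.
\end{equation}

The frequencies $1/r+1/r'$ of $G^2$ are distinct for distinct unordered pairs $\{r,r'\}$, and they have denominators at most~$4R^2$. They are thus separated by at least $1/(16R^4)$ modulo~$1$, and the dual form of the large sieve inequality~\cite[Theorem~7.7]{IK04} gives
\[
\sum_{X<n\le2X}|G(n)|^4\ll(X+R^4)R^2\ll XR^2 .
\]
Condition~(ii) gives $\one_\cS(p)-t(p)\ll X^\ep$. By H\"older's inequality and~\eqref{eq:close},
\[
\sum_p|\one_\cS(p)-t(p)|\,|G(p)|\log p\ll X^{2\ep}\biggl(\frac Xz\biggr)^{3/4}(XR^2)^{1/4}=X^{1-\eta/2+2\ep}.
\]
Hence~\eqref{eq:corr} remains true with $\one_\cS$ in place of~$t$.

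On the other hand,
\[
\sum_p\one_\cS(p)G(p)\log p=A\int_X^{2X}G(x)\,dx+\int_{(X,2X]}G(x)\log x\,dE(x).
\]
The first integral is $O(R^2)$. We have $G(x)\ll R$, and expanding the square gives
\[
\int_X^{2X}|G'(x)|^2\,dx\ll\frac XR+R^2\ll\frac XR .
\]
Integration by parts and the Cauchy--Schwarz inequality now bound the second integral by $O(V(R+XR^{-1/2})\log X)$. We conclude that
\[
\frac X{\log X}\ll R^2+VXR^{-1/2}\log X .
\]
Since $R^2\le X^{1/2}$, this gives $V\gg R^{1/2}/(\log X)^2$, as required.
\end{proof}

\subsection{Applications}

We use two standard estimates. Let $K/\Q$ be a Galois extension of degree~$n$ and discriminant~$D_K$. By~\cite[Proposition~6]{Se81},
\begin{equation}\label{eq:disc}
\log|D_K|\le n\log n+n\sum_{p\mid D_K}\log p .
\end{equation}
If $\psi$ is a primitive Hecke character of~$K$ of finite order with conductor~$\mathfrak f$, then under GRH we have, for $x\ge2$,
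\begin{equation}\label{eq:GRH}
\sum_{N\mathfrak a\le x}\Lambda(\mathfrak a)\psi(\mathfrak a)=\one_{\psi=1}\,x+O\bigl(x^{1/2}(\log x)\log(x^n|D_K|N\mathfrak f)\bigr)
\end{equation}
with an absolute implied constant~\cite[Theorem~5.15]{IK04}.

\begin{proof}[Proof of Theorem~\ref{thm:primes}]
We verify the conditions of Notation~\ref{notn:primes} with $\Theta=\frac12$; the theorem then follows from Proposition~\ref{prop:primes}. Changing $\cS$ by finitely many primes does not affect the conclusion.

In Example~\ref{ex:primes}(a), take $\cP_\ell=\{p\colon\ell^k\mid f(p)\}$ and $\delta_d=\varrho^*(d)/\phi(d^k)$. Condition~(i) holds because $\varrho^*(d)\ll d^\ep$, and condition~(ii) is the divisor bound for~$f(p)$. Apart from primes dividing~$d$, the set $\cP_d$ consists of the primes in $\varrho^*(d)$ reduced classes modulo~$d^k$, which we detect with characters. If no Dirichlet $L$-function has a zero with real part greater than~$\Theta$, then the explicit formula gives
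\[
\sum_{p\le x}\psi(p)\log p=\one_{\psi\text{ principal}}\,x+O\bigl(x^\Theta\log^2(Mx)\bigr)
\]
for every character $\psi$ modulo~$M$. This proves condition~(iii). It also proves condition~(iv), since the product of~$\chi$ with a character modulo~$d^k$ is nonprincipal when $r\nmid d$. The argument works for every $\frac12\le\Theta<1$, which justifies Remark~\ref{rem:quasi}.

In Example~\ref{ex:primes}(b), let $K_\ell=\Q(e^{2\pi i/\ell},a^{1/\ell})$ and $B=2|a|$. In Example~\ref{ex:primes}(c), let $K_\ell=\Q(C[\ell])$ and let $B$ be twice the conductor of~$C$. For squarefree~$d$, let $K_d$ be the compositum of the $K_\ell$ with $\ell\mid d$, and let $n_d$ be its degree. In both cases the following facts are known (see~\cite{Ho67b} and~\cite{CM04}):
\begin{itemize}
\item $K_d/\Q$ is Galois, contains the $d$th roots of unity, and is unramified at primes not dividing~$dB$;
\item $d^{2-\ep}\ll n_d\le d^4$;
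\item a prime $p\nmid B$ belongs to~$\cS$ if and only if it splits completely in no~$K_\ell$.
\end{itemize}
Let $\cP_d$ be the set of primes that split completely in~$K_d$, and let $\delta_d=1/n_d$. Then condition~(i) holds. Condition~(ii) holds because an odd prime $p\in\cP_d$ satisfies $d\mid p-1$.

Let $r>B$ be a prime not dividing~$d$, and let $\chi$ be a nonprincipal character modulo~$r$. Since $r$ is unramified in~$K_d$ and totally ramified in $\Q(e^{2\pi i/r})$, these two fields intersect in~$\Q$. Hence $\mathfrak a\mapsto\chi(N\mathfrak a)$ is a nontrivial Hecke character of~$K_d$, and its conductor has norm at most~$r^{n_d}$. We apply~\eqref{eq:GRH} to the trivial character and to the primitive character that induces this one. By~\eqref{eq:disc}, the error term is $O(n_dx^{1/2}\log^2x)$ when $d,r\le x$. Higher powers of prime ideals, prime ideals of degree at least~$2$, and prime ideals dividing $rdB$ contribute no more than this. The remaining prime ideals lie over primes of~$\cP_d$, with exactly $n_d$ over each such prime. Dividing by~$n_d$ gives conditions~(iii) and~(iv).
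\end{proof}

\end{document}
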